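\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Cos}{Cos}
\newcommand{\Wr}{\mathbin{\mathrm{wr}}}

\title[Star normal quotient graphs of TW type]{Star normal quotient graphs of twisted wreath type: valencies, amalgams and simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the valencies, the amalgams of vertex stabilisers and the simple groups that occur for locally $2$-arc transitive graphs whose automorphism group has two vertex orbits and is quasiprimitive on just one of them, with twisted wreath type. Every feasible pair of valencies is attained by infinitely many locally $3$-arc transitive graphs, and every non-abelian finite simple group occurs with a primitive action. We also give one construction that produces all such graphs. This extends a theorem of Kaja and Morgan, who found locally $2$-arc transitive examples of valency $q^2$ for prime powers $q\geqslant 4$.
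\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite, simple and connected, with minimum valency at least two. We write $\Gamma(x)$ for the set of neighbours of a vertex $x$ in a graph $\Gamma$. An \textit{$s$-arc} is a walk of length $s$ that never immediately retraces an edge. Given $G\leqslant\aut(\Gamma)$, we call $\Gamma$ \textit{locally $(G,s)$-arc transitive} if each vertex stabiliser $G_x$ is transitive on the $s$-arcs that start at $x$, and we omit $G$ when $G=\aut(\Gamma)$. For $s=2$ this says that each $G_x$ is $2$-transitive on $\Gamma(x)$. If all valencies are at least three, then $s\leqslant 9$ by a theorem of van Bon and Stellmacher~\cite{BS}; the vertex-transitive bound $s\leqslant 7$ is due to Weiss~\cite{Weiss}.

When $s\geqslant 2$ and $G$ is vertex-intransitive, $\Gamma$ is bipartite and its parts are the $G$-orbits. Giudici, Li and Praeger~\cite{GLP} reduced the study of these graphs to the `basic' case, where $G$ is quasiprimitive on at least one part. If $G$ is quasiprimitive on only one part, then $\Gamma$ has a normal quotient which is a star $K_{1,k}$, and the action has one of five of Praeger's eight quasiprimitive types~\cite{Praeger93}: HA, HS, AS, PA or TW. A great deal is known about the first four (see \cite{GLP,GLPstar}). Our subject is the fifth, the twisted wreath type.

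\begin{definition}
A \textit{TW-star pair} $(\Gamma,G)$ consists of a locally $(G,2)$-arc transitive graph $\Gamma$ and the group $G$, such that:
\begin{enumerate}
\item $G$ has two orbits $\Delta_1$ and $\Delta_2$ on vertices;
\item $G$ is faithful on $\Delta_1$ and quasiprimitive of twisted wreath type;
\item the socle $\soc(G)$ is intransitive on $\Delta_2$.
\end{enumerate}
Its \textit{valencies} are $(k,r)$, where $k$ is the valency on $\Delta_1$ and $r$ is the valency on $\Delta_2$. We call $\Gamma$ a \textit{TW-star graph} if $(\Gamma,\aut(\Gamma))$ is a TW-star pair.
\end{definition}

In this situation the quotient of $\Gamma$ by the orbits of $\soc(G)$ is $K_{1,k}$. A single TW-star pair was given by Giudici, Li and Praeger. The first infinite family is due to Kaja and Morgan~\cite[Theorem 1.1]{KM}, who constructed a TW-star graph with valencies $(q^2,q^2)$ for each prime power $q\geqslant 4$. Their construction starts from an affine $2$-transitive group whose point stabiliser involves the simple factor of the socle, and the resulting group $G$ is imprimitive on $\Delta_1$.

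In this paper we find all the possible valencies, amalgams and simple factors. In each case the evident necessary conditions are sufficient, even for the full automorphism group.

\begin{theorem}\label{thm:valencies}
Let $k,r\geqslant 2$. A TW-star graph with valencies $(k,r)$ exists if and only if $r$ is a prime power and $(k,r)\neq(2,2)$. For each such $(k,r)$ there are infinitely many locally $3$-arc transitive TW-star graphs with valencies $(k,r)$, and they can be chosen with arbitrarily large girth.
\end{theorem}

The value $3$ is best possible for every $k\geqslant 3$, since a graph with a normal quotient $K_{1,k}$ is then never locally $4$-arc transitive (see \cite{GLP,GLPstar} and Lemma~\ref{lem:structure}). Taking $k=r$ gives regular examples of every prime power valency greater than two.

Theorem~\ref{thm:valencies} is a consequence of a result that prescribes the whole local structure. An \textit{amalgam} is a triple $(P,L,Q)$ of finite groups in which $Q=P\cap L$ is a proper subgroup of both $P$ and $L$. It is \textit{faithful} if no non-trivial subgroup of $Q$ is normal in both $P$ and $L$, and \textit{locally $2$-transitive} if both $P$ and $L$ are $2$-transitive on the cosets of $Q$. The amalgam of a TW-star pair is $(G_u,G_v,G_{uv})$, where $u\in\Delta_1$ and $v\in\Gamma(u)$. It has both of these properties.

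\begin{theorem}\label{thm:amalgams}
Let $(P,L,Q)$ be a faithful, locally $2$-transitive amalgam in which $|P:Q|$ and $|L:Q|$ are not both $2$. The following are equivalent:
\begin{enumerate}
\item $(P,L,Q)$ is the amalgam of a TW-star pair;
\item $Q$ has a normal complement in $L$;
\item for infinitely many $m$ there is a TW-star graph $\Gamma_m$ whose full automorphism group is the regular wreath product $\alt(m)\Wr P$ and has amalgam $(P,L,Q)$, and the girth of $\Gamma_m$ tends to infinity with $m$.
\end{enumerate}
\end{theorem}

Our third theorem prescribes the simple group instead, and strengthens quasiprimitivity to primitivity.

\begin{theorem}\label{thm:simple}
Let $T$ be a non-abelian finite simple group and let $r\geqslant 2$. There is a TW-star graph $\Gamma$ with valency $r$ on $\Delta_2$ and with $\soc(\aut(\Gamma))$ a direct power of $T$ if and only if $r$ is a power of a prime dividing $|T|$. In that case there are infinitely many such graphs which are locally $3$-arc transitive and for which $\aut(\Gamma)$ is primitive on $\Delta_1$.
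\end{theorem}

Along the way we describe all TW-star pairs, up to isomorphism, in terms of the simple quotients of a free product (Theorem~\ref{thm:all}). This is modelled on Baddeley's description~\cite{Baddeley} of the $2$-arc transitive graphs with a regular non-abelian minimal normal subgroup, which corresponds to the case $r=2$ after subdividing edges. We control automorphisms by choosing a normal subgroup with a prescribed normaliser. This idea was used by Poto\v{c}nik and Spiga~\cite{PS} to build covers by $p$-groups, which are not basic. We do not determine which triples $(T,k,r)$ occur together, nor which values of $k$ occur in the primitive case.

Section 2 collects the facts that we need, some of which depend on the classification of finite simple groups. Section 3 gives the general construction and Section 4 gives two families of examples. Their automorphism groups are studied in Section 5, and the theorems above are proved in Section 6.

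\section{Preliminaries}

We write $X^\#$ for the set of non-identity elements of a group $X$. For subgroups $P$ and $L$ of a group $G$, the \textit{coset graph} $\Cos(G,P,L)$ has as its vertices the right cosets of $P$ and of $L$, with $Px$ adjacent to $Ly$ when they intersect. It is connected exactly when $G=\langle P,L\rangle$. If $G$ is edge-transitive but vertex-intransitive on a graph and $\{u,v\}$ is an edge, then the graph is isomorphic to $\Cos(G,G_u,G_v)$; see \cite[Lemma 3.7]{GLP}.

A permutation group is \textit{quasiprimitive of type TW} if it has a unique minimal normal subgroup, this subgroup is regular, and it is isomorphic to $T^n$ with $T$ non-abelian simple and $n\geqslant 2$. For the other types see \cite{PSch}.

The next two lemmas are essentially contained in \cite{GLP}. We include the short proofs.

\begin{lemma}\label{lem:local}
Let $\Gamma$ be locally $(A,2)$-arc transitive, where $A$ has two vertex orbits, and let $X\trianglelefteq A$.
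\begin{enumerate}
\item No prime larger than both valencies divides the order of a vertex stabiliser in $A$.
\item For each vertex $x$, the group $X_x$ is transitive or trivial on $\Gamma(x)$. If it is trivial on $\Gamma(x)$ for every $x$, then $X$ is semiregular.
\item If $X$ is intransitive on both parts of $\Gamma$, then $X$ is semiregular.
\end{enumerate}
\end{lemma}
\begin{proof}
An automorphism of prime order larger than both valencies that fixes a vertex also fixes its neighbours, so connectivity gives (1). Part (2) follows from connectivity and the primitivity of $A_x$ on $\Gamma(x)$. If $X_x$ is transitive on $\Gamma(x)$ for one vertex $x$, then the same is true throughout the part containing $x$, and so $X$ is transitive on the other part. Thus (2) implies (3).
\end{proof}

\begin{lemma}\label{lem:structure}
Let $(\Gamma,G)$ be a TW-star pair with valencies $(k,r)$. Let $N=\soc(G)$, let $u\in\Delta_1$ and write $\Gamma(u)=\{v_1,\ldots,v_k\}$.
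\begin{enumerate}
\item The vertices $v_1,\ldots,v_k$ form a set of representatives for the $N$-orbits on $\Delta_2$.
\item $N_{v_i}$ is regular on $\Gamma(v_i)$, we have $G_{v_i}=N_{v_i}\rtimes G_{uv_i}$, and $G_{uv_i}$ is transitive on $N_{v_i}^\#$ by conjugation. In particular, $N_{v_i}$ is elementary abelian of order $r$.
\item $N=\langle N_{v_1},\ldots,N_{v_k}\rangle$.
\item $\Gamma$ is locally $(G,3)$-arc transitive if and only if $G_{uv_1}$ is transitive on the set $N_{v_1}^\#\times\{v_2,\ldots,v_k\}$. If $k\geqslant 3$, then $\Gamma$ is not locally $(G,4)$-arc transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
As $N$ is transitive on $\Delta_1$, each $N$-orbit on $\Delta_2$ meets $\Gamma(u)$. The intersections form a $G_u$-invariant partition of $\Gamma(u)$ with more than one part, so they are singletons. This is (1).

If $x\in N$ and $u^x\in\Gamma(v_i)$, then $v_i^{x^{-1}}\in\Gamma(u)$, and so $x$ fixes $v_i$ by (1). Since $N$ is regular on $\Delta_1$, it follows that $N_{v_i}$ is regular on $\Gamma(v_i)$. The rest of (2) holds because $G_{v_i}$ is $2$-transitive on $\Gamma(v_i)$. For $y\in N$, the vertices at distance two from $u^y$ are the $u^{xy}$ with $x\in N_{v_i}^\#$ for some $i$. Now (3) follows from connectivity.

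Since $G$ is edge-transitive and $3$-arcs can be reversed, local $3$-arc transitivity means that $G_{uv_1}$ is transitive on the $3$-arcs $(u^x,v_1,u,v_j)$ with $x\in N_{v_1}^\#$ and $j\neq 1$. Finally, let $k\geqslant 3$ and $u'\in\Gamma(v_2)\setminus\{u\}$. By (1), some $4$-arcs $(v_1,u,v_2,u',v')$ have $v'\in v_1^N$ and some do not. As $N\trianglelefteq G$, these two kinds are not equivalent under $G$.
\end{proof}

We use Schreier's conjecture, that the outer automorphism group of a finite simple group is soluble. We also use Scott's Lemma \cite[Theorem 4.16]{PSch}, by which a subdirect subgroup of a direct power of a non-abelian simple group $S$ is itself isomorphic to a direct power of $S$. Two further known results are needed.

\begin{lemma}[{see \cite{Guralnick} and \cite[Chapter 7]{Cameron}}]\label{lem:primedegree}
Let $m>23$ be a prime that is not of the form $(q^e-1)/(q-1)$ with $q$ a prime power and $e\geqslant 2$. Then a transitive group of degree $m$ either contains $\alt(m)$ or is permutationally isomorphic to a subgroup of $\AGL(1,m)$.
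\end{lemma}

\begin{lemma}[{\cite{Praeger90,BP}; see \cite[Lemma 2.4]{KM}}]\label{lem:overgroups}
Let $G\leqslant A\leqslant\sym(\Delta)$, where $G$ is primitive of type TW. Then $A$ contains $\alt(\Delta)$, or $A$ has type SD, PA, HC or CD, or $A$ has type TW and $\soc(A)=\soc(G)$.
\end{lemma}

\begin{lemma}\label{lem:alt}
Let $m\geqslant 251$ be a prime.
\begin{enumerate}
\item A faithful representation of $\alt(m)^n$ in positive characteristic has dimension at least $n(m-2)$.
\item If a finite simple group $S$ contains $\alt(m)$ and no prime larger than $m$ divides $|S|$, then $S\cong\alt(m')$ with $m\leqslant m'<2m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Proposition 5.3.7]{KL}, a faithful projective representation of $\alt(m)$ in positive characteristic has dimension at least $m-2$.

For (1) we may assume that the field is algebraically closed. Each of the $n$ simple factors acts non-trivially on some composition factor of the module. A composition factor on which exactly $j\geqslant 1$ of them act non-trivially is a tensor product, of dimension at least $(m-2)^j\geqslant j(m-2)$. Summing gives (1).

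In (2), the group $S$ is not sporadic because $m>71$. It is not of exceptional Lie type, because those groups have faithful representations of dimension at most $248$. Suppose that $S$ is a classical group with field parameter $q$. Its natural module has dimension at least $m-2$. Choose $e\equiv 2\pmod 6$ with $m/2\leqslant e\leqslant m-4$. By Zsigmondy's theorem there is a prime $\ell$ such that $q$ has order $e$ modulo $\ell$. Since $e$ is even, the order formulae show that $\ell$ divides $|S|$. Now $\ell\equiv 1\pmod e$ and $e+1$ is a proper multiple of $3$, so $\ell\geqslant 2e+1>m$, a contradiction. Hence $S\cong\alt(m')$ with $m'\geqslant m$, and Bertrand's postulate gives $m'<2m$.
\end{proof}

\section{A general construction}

We begin with a converse to Lemma~\ref{lem:structure}.

\begin{lemma}\label{lem:coset}
Let $G=N\rtimes P$, where $P$ is finite and $N\cong T^n$ with $T$ a non-abelian finite simple group and $n\geqslant 2$. Assume that $P$ is transitive on the simple factors of $N$ and that no element of $P^\#$ induces an inner automorphism of $N$. Let $Q<P$ and $1\neq R\leqslant N$ be such that:
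\begin{enumerate}
\item $P$ is $2$-transitive on the cosets of $Q$;
\item $Q$ normalises $R$ and is transitive on $R^\#$;
\item $N=\langle R^g: g\in P\rangle$.
\end{enumerate}
Then $(\Cos(G,P,RQ),G)$ is a TW-star pair with socle $N$, valencies $(|P:Q|,|R|)$ and amalgam $(P,RQ,Q)$.
\end{lemma}
\begin{proof}
The assumptions on $P$ show that $N$ is a minimal normal subgroup with $C_G(N)=1$, so it is the only one. Hence $G$ is faithful on the cosets of $P$ and has type TW. We have $P\cap RQ=Q$, and $G=\langle P,RQ\rangle$ by (3). By (1) and (2), both $P$ and $RQ$ are $2$-transitive on the cosets of $Q$. Finally, $N$ has $|G:NQ|=|P:Q|\geqslant 2$ orbits on the cosets of $RQ$.
\end{proof}

Fix $k\geqslant 2$ and a prime power $r=p^d$. Let $R_1,\ldots,R_k$ be elementary abelian groups of order $r$ and form the free product
$$F=R_1*\cdots*R_k.$$
Each $g\in F$ is uniquely a reduced word, that is, a product of \textit{letters} from $\bigcup_i R_i^\#$ in which consecutive letters lie in different factors. Let $|g|$ be its length. Let
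$$W\cong\GL(d,p)\Wr\sym(k)$$
be the group of automorphisms of $F$ that permute $R_1,\ldots,R_k$. It acts on reduced words letter by letter. We call $P\leqslant W$ \textit{admissible} if $P$ is $2$-transitive on $\{R_1,\ldots,R_k\}$ and $Q=N_P(R_1)$ is transitive on $R_1^\#$.

\begin{lemma}\label{lem:admissible}
Let $(P,L,Q)$ be a faithful, locally $2$-transitive amalgam in which $Q$ has a normal complement $R$ in $L$. Then $r=|R|$ is a prime power and, with $k=|P:Q|$, we may identify $P$ with an admissible subgroup of $W$ so that $Q=N_P(R_1)$ and $L=R_1\rtimes Q$.
\end{lemma}
\begin{proof}
Since $L$ is $2$-transitive on the cosets of $Q$, the group $Q$ is transitive on $R^\#$, and so $R$ is elementary abelian. The $P$-module induced from the $Q$-module $R$ has the form $R_1\oplus\cdots\oplus R_k$ with $R_1=R$, and $P$ permutes the summands as it permutes the cosets of $Q$. This defines a homomorphism $P\to W$. Its kernel lies in $C_Q(R)$, so it is normal in $L=RQ$ as well as in $P$, and is therefore trivial.
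\end{proof}

Let $P\leqslant W$ be admissible, let $Q=N_P(R_1)$, and let $K$ be a normal subgroup of $F$ such that $T=F/K$ is a non-abelian finite simple group. Put
$$K_P=\bigcap_{g\in P}K^g,\qquad N=F/K_P,\qquad G=N\rtimes P.$$
Then $N\cong T^n$ with $n=|P:N_P(K)|$, and $P$ permutes the simple factors of $N$ as it permutes the conjugates of $K$. We make the following assumption.
\begin{equation}\label{eq:proper}
\text{$n\geqslant 2$, and no element of $P^\#$ induces an inner automorphism of $N$.}
\end{equation}
Note that \eqref{eq:proper} holds if $N_P(K)=1$, and that $G$ is then the regular wreath product $T\Wr P$.

The subgroup $R_1\cap K_P$ is $Q$-invariant, and it is proper in $R_1$ since otherwise $K_P=F$. Hence it is trivial, and we may regard each $R_i$ as a subgroup of $N$. Define
$$\Gamma(P,K)=\Cos(G,P,R_1Q).$$
We write $u$ for the vertex $P$ and label its neighbours $v_1,\ldots,v_k$ so that $N_{v_i}=R_i$.

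\begin{theorem}\label{thm:all}
If \eqref{eq:proper} holds, then $(\Gamma(P,K),G)$ is a TW-star pair with valencies $(k,r)$ and amalgam $(P,R_1Q,Q)$. Every TW-star pair is isomorphic to one of this form. Two choices $(P,K)$ and $(P',K')$ give isomorphic pairs if and only if they are conjugate under $W$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:coset}.

Now let $(\Gamma,G)$ be any TW-star pair, with notation as in Lemma~\ref{lem:structure}. Identifying each $R_i$ with $N_{v_i}$ gives an epimorphism $F\to N$. The group $G_u$ permutes the subgroups $N_{v_i}$ as it permutes the vertices $v_i$, so there is a homomorphism $G_u\to W$ with respect to which $F\to N$ is equivariant. This homomorphism is injective because $C_G(N)=1$, and its image $P$ is admissible by Lemma~\ref{lem:structure}(2). Let $K$ be the preimage in $F$ of a maximal normal subgroup of $N$. Since $P$ is transitive on the simple factors of $N$, the kernel of $F\to N$ is $K_P$. Condition \eqref{eq:proper} holds because $G$ has type TW, and $\Gamma\cong\Cos(G,G_u,G_{v_1})=\Gamma(P,K)$.

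An isomorphism between two of these pairs matches their socles, so it may be assumed to match the base vertices $u$. It then induces an element $w\in W$ with $P^w=P'$ and $(K_P)^w=K'_{P'}$. The maximal normal subgroups of $F$ containing $K'_{P'}$ are the $P'$-conjugates of $K'$. After multiplying $w$ by an element of $P'$, we therefore have $K^w=K'$. Conversely, if $(P,K)^w=(P',K')$, then we may multiply $w$ by an element of $P'$ that takes $R_1^w$ to $R_1$. The product takes $K_P$ to $K'_{P'}$ and induces an isomorphism of the coset graphs and their groups.
\end{proof}

\begin{lemma}\label{lem:girth}
If $K$ contains no non-identity element of length at most $\rho$, then $\Gamma(P,K)$ has girth greater than $2\rho$.
\end{lemma}
\begin{proof}
We may assume that a given cycle, of length $2j$ say, passes through $u$. Its vertices in $\Delta_1$ are then $u,u^{y_1},u^{y_2y_1},\ldots,u^{y_j\cdots y_1}=u$ for some letters $y_1,\ldots,y_j$. Consecutive vertices of the cycle in $\Delta_2$ lie in different $N$-orbits, so $y_j\cdots y_1$ is reduced. It lies in $K_P\leqslant K$, and hence $j>\rho$.
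\end{proof}

\section{Two families of examples}

\subsection{Alternating groups}
Free products of finite groups are known to have many alternating quotients; see Tamburini and Wilson~\cite{TW}. We need such quotients with no symmetry under $W$, and we obtain them from actions on tree-like sets of words.

\begin{lemma}\label{lem:quotients}
Suppose that $(k,r)\neq(2,2)$ and let $\rho\geqslant k(r-1)$. There are infinitely many primes $m$ for which $m+1$ has a prime divisor greater than $\max\{k,r\}$ and $F$ has a normal subgroup $K$ such that:
\begin{enumerate}
\item $F/K\cong\alt(m)$;
\item $K$ contains no non-identity element of length at most $\rho$;
\item $N_W(K)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z=(k-1)(r-1)$ and $h=1+z+\cdots+z^{\rho-1}$. Note that $z\geqslant 2$ and $\rho\geqslant 3$. Fix a prime $\ell>\max\{k,r\}$. By Dirichlet's theorem, the sum of the reciprocals of the primes $m$ with
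$$m\equiv 1\pmod{2k(r-1)},\qquad m\equiv -1\pmod{\ell}$$
diverges. The sum of the reciprocals of the primes of the form $(q^e-1)/(q-1)$ converges: for $e=2$ an odd prime of this form is one more than a power of $2$, and $\sum_{q\geqslant 2}\sum_{e\geqslant 3}q^{1-e}$ is finite. So infinitely many primes $m$ satisfy both the congruences and the hypothesis of Lemma~\ref{lem:primedegree}. If such an $m$ is large enough, then
$$m=1+k(r-1)(h+t)\qquad\text{with $t\geqslant 1$ and $h+t$ even.}$$

Read the subscripts of the $R_i$ modulo $k$. Choose letters $x_j\in R_j^\#$ for $j\geqslant 1$ so that every letter occurs among $x_1,\ldots,x_{k(r-1)}$, and put $f_j=x_1\cdots x_j$. Each coset $gR_i$ has a unique shortest element, and its other elements are one letter longer. By a \textit{line} we mean either a coset $gR_i$ whose shortest element has length less than $\rho$, or one of the \textit{tail lines}
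$$f_jR_{j+1},\qquad \rho\leqslant j<\rho+kt.$$
Let $\Omega$ be the union of the lines. It consists of all words of length at most $\rho$, together with $r-1$ further points for each tail line. For each $i$, exactly $h+t$ lines are cosets of $R_i$. Each non-identity point is a non-shortest element of exactly one line, so $|\Omega|=m$.

Let $R_i$ act by right multiplication on the lines that are cosets of $R_i$, and trivially on the rest of $\Omega$. This defines an action $\omega\mapsto\omega\cdot g$ of $F$ on $\Omega$. Let $K$ be its kernel. Reading a word from left to right shows that
\begin{equation}\label{eq:read}
1\cdot g=g\qquad\text{for all }g\in\Omega.
\end{equation}
Thus $F$ is transitive on $\Omega$ and (2) holds. Each letter acts as a product of $(h+t)r/p$ cycles of length $p$, which is an even permutation. There are $z^\rho$ words of length $\rho$ that do not end in $R_1$, and $x_1$ fixes all of them except possibly $f_\rho$. So $x_1$ acts non-trivially and fixes at least two points, which is impossible in $\AGL(1,m)$. Lemma~\ref{lem:primedegree} now gives (1).

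To prove (3), let $w\in N_W(K)$. Then $w$ induces an automorphism of $\alt(\Omega)$, so there is $\alpha\in\sym(\Omega)$ with
$$(\omega\cdot g)^\alpha=\omega^\alpha\cdot g^w\qquad\text{for all }\omega\in\Omega,\ g\in F.$$
The lines are the non-trivial orbits of the groups $R_i$, so $\alpha$ permutes the lines. Hence $\alpha$ preserves distance in the graph on $\Omega$ in which collinear points are adjacent. In this graph the distance from $1$ to $g$ is $|g|$.

Call a point \textit{deficient} if it lies on fewer than $k$ lines. Words of length less than $\rho$ are not deficient, so there is no deficient point at distance less than $\rho$ from $1$. We claim that $1$ is the only point with this property. A word of length $\rho$ other than $f_\rho$ lies on just one line and is deficient. A word $g$ with $1\leqslant|g|<\rho$ is a prefix of $z^{\rho-|g|}\geqslant 2$ words of length $\rho$, so it is at distance less than $\rho$ from a deficient point. Every remaining point lies on a tail line, and every tail line $f_jR_{j+1}$ contains a deficient point. Indeed, if $k\geqslant 3$, then $f_{j+1}$ is deficient because it lies on at most two lines; and if $r\geqslant 3$, then any point of the line other than $f_j$ and $f_{j+1}$ is deficient. This proves the claim, so $\alpha$ fixes $1$.

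The only point at distance $\rho$ from $1$ that lies on more than one line is $f_\rho$, so $\alpha$ fixes $f_\rho$ too. Since $f_\rho^w$ has length $\rho$, equation \eqref{eq:read} gives
$$f_\rho=(1\cdot f_\rho)^\alpha=1\cdot f_\rho^w=f_\rho^w.$$
Thus $w$ fixes each letter of $f_\rho$. Every letter occurs in $f_\rho$, so $w=1$.
\end{proof}

\subsection{Primitive groups}\label{sec:primitive}
Let $T$ be a non-abelian finite simple group with Schur cover $\widetilde T$, and let $r$ be a power of a prime $p$ dividing $|T|$. Put
$$c=\max\{|\aut(T)|,\ |T|^2\,(|T|^2)!\},$$
and let $q$ be one of the infinitely many primes with
$$q>c|T|,\qquad q\equiv 1\pmod{(r-1)|\widetilde T|}.$$
Let $\mathbb F$ be the algebraic closure of $\mathbb F_q$, and let $a$ be least such that $T$ embeds in $\PGL(a,\mathbb F)$. Then $2\leqslant a\leqslant|T|$. By considering permutation modules, we see that $T$ has no proper subgroup of index at most $a$.

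The embedding lifts to a representation of $\widetilde T$. This is irreducible by the minimality of $a$, and it can be written over $\mathbb F_q$ because $q\equiv 1\pmod{|\widetilde T|}$. We obtain an absolutely irreducible subgroup $T_0\cong T$ of
$$P=\PGL(a,q).$$
The group $P$ is almost simple, and is $2$-transitive on the $k=(q^a-1)/(q-1)$ points of projective space. Note that $k>q>r$.

\begin{lemma}\label{lem:bounded}
If $T_0\leqslant H\leqslant P$ and some homomorphism $\phi:H\to\aut(T)$ is injective on $T_0$, then $|H|\leqslant c$.
\end{lemma}
\begin{proof}
We may assume that $\ker\phi\neq 1$. Let $J$ be a minimal normal subgroup of $H$ contained in $\ker\phi$, and let $\widehat J$ be its preimage in $\GL(V)$, where $V=\mathbb F^a$.

By Clifford's theorem, $T_0$ is transitive on the homogeneous components of $V$ as a $\widehat J$-module. There are at most $a$ of them, so there is only one. Hence $H$ preserves a decomposition $V=V_1\otimes V_2$ in which $\widehat J$ is irreducible on $V_1$ and trivial on $V_2$. Here $\dim V_1>1$. Since $T_0$ embeds in $\PGL(V_1)$ or $\PGL(V_2)$, the minimality of $a$ forces $\dim V_2=1$. So $\widehat J$ is irreducible on $V$.

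Let $C=C_H(J)$. A matrix representing $g\in C$ is a common eigenvector for the conjugation action of $\widehat J$ on $\mathrm{End}(V)$, with character $\chi_g\in\mathrm{Hom}(J,\mathbb F^\times)$ say. By Schur's lemma, $g\mapsto\chi_g$ is injective. Eigenvectors with distinct characters are linearly independent, so $|C|\leqslant a^2$. If $J$ is abelian, then $J\leqslant C$ and $|H|\leqslant|C|\,|\aut(J)|\leqslant a^2(a^2)!\leqslant c$.

Otherwise $J=S_1\times\cdots\times S_j$ with each $S_i$ non-abelian simple, and $C=1$ because $J$ is perfect. The preimages of the $S_i$ commute with one another, so $V$ is a tensor product of $j$ modules of dimension at least two. Thus $j<a$, and $T_0$ normalises each $S_i$. By Schreier's conjecture, $T_0$ induces inner automorphisms on $J$. So $T_0\leqslant JC=J\leqslant\ker\phi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:primitive}
There is a TW-star pair $(\Gamma,G)$ with valencies $(k,r)$ such that $G$ is primitive on $\Delta_1$ with point stabiliser $P$, the socle of $G$ is $T^n$ with $n\geqslant k-1$, and $\Gamma$ is locally $(G,3)$-arc transitive.
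\end{lemma}
\begin{proof}
Let $N_0$ be the base group of the twisted wreath product of $T$ by $P$ with respect to an isomorphism $T_0\to\inn(T)$. So $N_0$ is a direct power of $T$, the group $P$ is transitive on its factors, and $T_0$ normalises the first factor and induces $\inn(T)$ on it. Let $N$ be a minimal non-trivial $P$-invariant subgroup of $N_0$ and put $G=N\rtimes P$. Then $P$ is maximal in $G$.

The projection of $N$ to the first factor is non-trivial and $T_0$-invariant, so it is surjective. Hence $N$ is subdirect, and $N\cong T^n$ by Scott's Lemma. By minimality, $P$ is transitive on the simple factors of $N$. Exactly one of these, say $T_1$, projects onto the first factor of $N_0$. Then $T_0$ normalises $T_1$ and acts faithfully on it. Lemma~\ref{lem:bounded} shows that $H=N_P(T_1)$ has order at most $c<q$. In particular $H$ does not contain $\PSL(a,q)$. So $P$ is faithful on the set of simple factors of $N$, and $G$ satisfies the first assumptions of Lemma~\ref{lem:coset}.

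A non-scalar matrix has at most $a$ eigenspaces, all proper, so an element of $H^\#$ fixes fewer than $ak/q$ projective points. As $a|H|<q$, some point $\langle e\rangle$ has trivial stabiliser in $H$. Let $Q$ be the stabiliser of $\langle e\rangle$ in $P$. Since $Q\cap H=1$, the factors $T_1^g$ with $g\in Q$ are distinct, and $n\geqslant|Q|\geqslant k-1$.

For a matrix $g$ with $eg=\lambda e$, put $\delta(g)=\lambda^{-a}\det g$. This defines an epimorphism $\delta:Q\to\mathbb F_q^\times$. Composing with an epimorphism $\mathbb F_q^\times\to\mathbb F_r^\times$, we let $Q$ act on the additive group $R_0$ of $\mathbb F_r$, transitively on $R_0^\#$. The kernel of $\delta$ contains the image of the stabiliser of $e$ in $\SL(a,q)$, which is transitive on the other $k-1$ points. Therefore
\begin{equation}\label{eq:three}
\text{$Q$ is transitive on the pairs $(x,\omega)$, with $x\in R_0^\#$ and $\omega\neq\langle e\rangle$ a point.}
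\end{equation}

Since $p$ divides $|T|$, there is a non-trivial homomorphism $\psi:R_0\to T_1$. Define
$$\iota:R_0\to N,\qquad \iota(x)=\prod_{g\in Q}\psi(x^{g^{-1}})^g.$$
The terms lie in distinct simple factors, so $\iota$ is a non-trivial homomorphism, and it is $Q$-equivariant. As $Q$ is transitive on $R_0^\#$, the map $\iota$ is injective. Let $R$ be its image. The $P$-conjugates of $R$ generate $N$, by the minimality of $N$. Lemma~\ref{lem:coset} now applies to $\Gamma=\Cos(G,P,RQ)$. This graph is locally $(G,3)$-arc transitive by \eqref{eq:three} and Lemma~\ref{lem:structure}(4).
\end{proof}

\section{The automorphism groups}

For the first family we exploit a prime that divides the order of the socle but cannot divide the order of a vertex stabiliser. Related arguments for Cayley graphs appear in \cite{FPW,Li}.

\begin{lemma}\label{lem:normal}
Let $(\Gamma,G)$ be a TW-star pair with valencies $(k,r)$ and socle $N\cong\alt(m)^n$. Suppose that $m$ is a prime with $m>\max\{k,r,250\}$, and that $m+1$ has a prime divisor greater than $\max\{k,r\}$. Then $N\trianglelefteq\aut(\Gamma)$, and $\aut(\Gamma)$ fixes $\Delta_1$ and $\Delta_2$.
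\end{lemma}
\begin{proof}
Let $A$ be the subgroup of $\aut(\Gamma)$ that fixes both parts, and let $u\in\Delta_1$. Then $|A:N|=|A_u|$. By Lemma~\ref{lem:local}(1), this number is not divisible by $m$, by $m+1$, or by any prime greater than $m$. Since $N$ is a minimal normal subgroup of $G$, every normal subgroup of $A$ either contains $N$ or meets it trivially.

Let $X$ be maximal among the normal subgroups of $A$ with $X\cap N=1$. Then $|X|$ divides $|A:N|$, so it is coprime to $m$. As $m$ divides both $|\Delta_1|=|N|$ and $|\Delta_2|=k|N|/r$, the group $X$ is intransitive on both parts. By Lemma~\ref{lem:local}(3) it is semiregular, and so $|X|$ divides $|N|$.

We first show that $N$ centralises $X$. Let $Y\cong S^e$, with $S$ simple, be a chief factor of $A$ below $X$. Since $m$ is odd, Legendre's formula shows that the exponent of any prime in $m!/2$ is at most $m-3$. Hence $e\leqslant n(m-3)$, and by Lemma~\ref{lem:alt}(1) the group $N$ has no faithful representation of dimension $e$ in positive characteristic. If $Y$ is abelian, then $N$ is not faithful on $Y$, so it centralises $Y$. If $Y$ is non-abelian, then $N$ is not faithful on the set of its $e$ simple factors, so it normalises each of them. As $m$ does not divide $|S|$, Schreier's conjecture shows that $\alt(m)$ does not embed in $\aut(S)$, and again $N$ centralises $Y$. By coprime action, every element of order $m$ in $N$ now centralises $X$. These elements generate $N$, so $[N,X]=1$.

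Next let $M/X$ be a minimal normal subgroup of $A/X$. The maximality of $X$ gives $N\leqslant M$. Hence $M/X\cong S^j$ for a simple group $S$ that contains $\alt(m)$, and no prime greater than $m$ divides $|S|$. By Lemma~\ref{lem:alt}(2), $S\cong\alt(m')$ with $m\leqslant m'<2m$. Comparing the powers of $m$ in $|M/X|$ and $|N|$ gives $j=n$. Thus $|M:XN|=(m'!/m!)^n$. This number divides $|A:N|$, which is not divisible by $m+1$, so $m'=m$ and $M=X\times N$.

It follows that $N$ is generated by the elements of order $m$ in $M$, so $N\trianglelefteq A$. As $|A:N|$ is coprime to $m$, the group $N$ is also generated by the elements of order $m$ in $A$, so $N\trianglelefteq\aut(\Gamma)$. Finally, $N$ is transitive on $\Delta_1$ but not on $\Delta_2$, so no automorphism interchanges the parts.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $P\leqslant W$ be admissible, and let $m>\max\{k,r,250\}$ and $K$ be as in Lemma~\ref{lem:quotients}. Then $\aut(\Gamma(P,K))=G\cong\alt(m)\Wr P$.
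\end{lemma}
\begin{proof}
Since $N_P(K)=1$, condition \eqref{eq:proper} holds and $G\cong\alt(m)\Wr P$. Let $A=\aut(\Gamma(P,K))$. By Lemma~\ref{lem:normal}, $A=N\rtimes A_u$. So $A_u$ permutes the subgroups $R_i=N_{v_i}$ as it permutes the vertices $v_i$. This gives a homomorphism $A_u\to W$ with respect to which $F\to N$ is equivariant.

An element of its kernel centralises $N$ and fixes $u,v_1,\ldots,v_k$. These vertices represent all the $N$-orbits, so the kernel is trivial. The image permutes the maximal normal subgroups of $F$ that contain $K_P$, which are the $|P|$ conjugates of $K$ under $P$. Since $N_W(K)=1$, we conclude that $|A_u|\leqslant|P|$, and so $A=G$.
\end{proof}

For the second family we use Lemma~\ref{lem:overgroups}. The product action case below follows the way in which Hamming graphs arise in \cite{GLPstar}.

\begin{lemma}\label{lem:primaut}
Let $(\Gamma,G)$ be as in Lemma~\ref{lem:primitive} and let $A=\aut(\Gamma)$. Then $A$ fixes both parts, is faithful and primitive of type TW on $\Delta_1$, and has the same socle as $G$.
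\end{lemma}
\begin{proof}
Since $k\neq r$, the group $A$ fixes both parts. If its kernel on $\Delta_1$ were non-trivial, then this kernel would be transitive on $\Delta_2$ by Lemma~\ref{lem:local}(3). Then $\Gamma$ would be complete bipartite and $r=|T|^n$, which is not a prime power. So $A$ is faithful on $\Delta_1$. It is not $2$-transitive on $\Delta_1$, for otherwise any two vertices of $\Delta_1$ would have a common neighbour and
$$60^{k-1}\leqslant|\Delta_1|\leqslant 1+k(r-1)\leqslant k^2.$$
By Lemma~\ref{lem:overgroups}, it remains to exclude the types SD, PA, HC and CD. Let $M=\soc(A)$ and $u\in\Delta_1$. In all these types $M_u\neq 1$.

The $2$-transitive group $A_u^{\Gamma(u)}$ contains $\PGL(a,q)$, so it is insoluble and contains a Singer cycle of length $k$. If $\AGL(e,\ell)\leqslant\GL(e+1,\ell)$ contains an element of order $\ell^e$, with $\ell$ prime, then $\ell^{e-1}\leqslant e$. In that case $e=1$ or $\ell^e=4$, and $\AGL(e,\ell)$ is soluble. So $A_u^{\Gamma(u)}$ is not affine, and by Burnside's theorem it is almost simple. Let $E$ be its socle. By Schreier's conjecture $\PSL(a,q)\leqslant E$, so $q$ divides $|E|$.

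If $M_u$ acts non-trivially on $\Gamma(u)$, then its image contains $E$. If $M_u$ acts trivially on $\Gamma(u)$, then Lemma~\ref{lem:local}(2) shows that $M_v$ is transitive on $\Gamma(v)$ for each $v\in\Gamma(u)$, and so
\begin{equation}\label{eq:index}
M_u\leqslant M_v\quad\text{and}\quad|M_v:M_u|=r\qquad\text{for all }v\in\Gamma(u).
\end{equation}

\textbf{Case 1:} $A$ has type SD. Here $M=S^j$ and $M_u\cong S$ is a full diagonal subgroup. Since $|S|^{j-1}=|T|^n$, the prime $q$ does not divide $|S|$. Hence $M_u$ is trivial on $\Gamma(u)$ and \eqref{eq:index} holds. Then $M_v$ is subdirect in $M$, and Scott's Lemma shows that $r$ is a power of $|S|$. This is impossible because $r$ is a prime power.

\textbf{Case 2:} $A$ has type PA, HC or CD. Here $\Delta_1=\Lambda^b$ with $b\geqslant 2$, and $A\leqslant B\Wr\sym(b)$ in product action, where $B$ is primitive on $\Lambda$ with non-regular socle $U$. Moreover $M=U^b$, and $A_u$ is transitive on the $b$ coordinates. We may take $u=(\lambda,\ldots,\lambda)$, so that $M_u=Y_1\times\cdots\times Y_b$ with each $Y_i$ a copy of $U_\lambda$. The fixed points of $U_\lambda$ form a block for $B$, so $U_\lambda$ fixes only $\lambda$.

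Suppose that $M_u$ is non-trivial on $\Gamma(u)$. Its image is then almost simple with socle $E$. The images of the $Y_i$ are conjugate under $A_u$, so they are all non-trivial normal subgroups of this image, and they all contain $E$. This is impossible because $Y_1$ and $Y_2$ commute. Hence \eqref{eq:index} holds.

Let $v\in\Gamma(u)$, and let $u'\in\Gamma(v)$ differ from $u$ in coordinate $i$. Some element of $Y_i\leqslant M_v$ moves $u'$, so $\Gamma(v)$ contains two vertices that differ in exactly one coordinate. As $A_v$ is $2$-transitive on $\Gamma(v)$, the same is true of any two vertices of $\Gamma(v)$. The coordinate must be the same for all pairs, and we call it the \textit{direction} of $v$. Since $A_u$ is primitive on $\Gamma(u)$ and transitive on the $b\geqslant 2$ coordinates, each coordinate is the direction of exactly one neighbour of $u$. So $b=k$, and we may suppose that $v_i$ has direction $i$.

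The elements of $M_{v_i}$ map $u$ into $\Gamma(v_i)$, so they fix $\lambda$ in every coordinate other than the $i$th. By \eqref{eq:index},
$$M_{v_i}=Z_i\times\prod_{j\neq i}Y_j\qquad\text{with }|Z_i:Y_i|=r,$$
where $Z_i$ lies in the $i$th factor of $U^k$. By connectivity, $\langle M_{v_1},\ldots,M_{v_k}\rangle=Z_1\times\cdots\times Z_k$ is transitive on $\Delta_1$. Thus $|T|^n=r^k$, again contradicting that $r$ is a prime power.
\end{proof}

\section{The proofs of Theorems~\ref{thm:valencies}, \ref{thm:amalgams} and~\ref{thm:simple}}

\begin{proof}[Proof of Theorem~\ref{thm:amalgams}]
Clearly (3) implies (1), and (1) implies (2) by Lemma~\ref{lem:structure}(2). Assume (2). By Lemma~\ref{lem:admissible} we may regard $P$ as an admissible subgroup of $W$, with $L=R_1Q$ and $(k,r)\neq(2,2)$. For each $\rho\geqslant k(r-1)$, choose $m$ and $K$ as in Lemma~\ref{lem:quotients}, in such a way that $m>\max\{k,r,250\}$ and $m$ increases strictly with $\rho$. Put $\Gamma_m=\Gamma(P,K)$. By Theorem~\ref{thm:all} and Lemma~\ref{lem:exact}, this is a TW-star graph whose full automorphism group is $\alt(m)\Wr P$ and has amalgam $(P,L,Q)$. Its girth exceeds $2\rho$ by Lemma~\ref{lem:girth}. So (3) holds.
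\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valencies}]
If a TW-star graph has valencies $(k,r)$, then $r$ is a prime power by Lemma~\ref{lem:structure}(2). Also $(k,r)\neq(2,2)$, since a cycle has a soluble automorphism group. Conversely, let $r=p^d$ and $(k,r)\neq(2,2)$. Apply the preceding proof to the admissible group $P=W$. Here
$$Q=\GL(d,p)\times\bigl(\GL(d,p)\Wr\sym(k-1)\bigr)$$
is transitive on $R_1^\#\times\{R_2,\ldots,R_k\}$. By Lemma~\ref{lem:structure}(4), the graphs $\Gamma_m$ are locally $3$-arc transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:structure}(2), the socle has an elementary abelian subgroup of order $r$, so the condition on $r$ is necessary. Conversely, suppose that it holds. For each prime $q$ allowed in Section~\ref{sec:primitive}, Lemma~\ref{lem:primitive} gives a locally $3$-arc transitive graph with valencies $(k,r)$, where $k>q$. By Lemma~\ref{lem:primaut}, it is a TW-star graph whose automorphism group is primitive on $\Delta_1$ with socle a direct power of $T$. Since $q$ can be arbitrarily large, infinitely many of these graphs are pairwise non-isomorphic.
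\end{proof}

\end{document}
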